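\documentclass[aps,prd,preprint,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\begin{document}

\title{Mass Gap of Unstable Gluons in Color Ferromagnetic Quark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unstable gluons of an SU(2) color ferromagnet become massive through their own repulsion when it is strong. We treat the Hamiltonian of these modes exactly, for any magnetic flux and any number of coupled layers along the field. Above a volume independent threshold in the quartic coupling $\lambda$, the ground state is unique, neutral and homogeneous, and its gap lies between two fixed multiples of $(\lambda eB)^{1/3}$. Neither a quantum Hall state nor a supply of color charge from quarks is needed. At weak coupling we show that the Chern-Simons solution proposed earlier lies below the exact ground state energy, and that the gap at half filling is at most of order $\lambda$.
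\end{abstract}
\pacs{12.38.Aw, 12.38.Mh, 73.43.-f}
\maketitle

Among the phases proposed for quark matter is a color ferromagnet, in which the gluons sustain a uniform color magnetic field $B$ \cite{sav}. Its main difficulty is that the charged gluons of the lowest Landau level are tachyonic \cite{no}. Iwazaki \cite{iwa} argued in a mean field approximation that these gluons form a gapped quantum Hall state, provided that quarks supply its color charge. The later analysis \cite{imno} suggested that this gap is lost at strong coupling, and left the neutral sector unstable.

In this report we establish a gap without a mean field approximation. It occurs at strong coupling and at zero charge, and it survives when the motion along the field is included. As in the stability analysis of \cite{iwa}, we hold $B$ fixed and retain only the unstable branch of gluons. All our statements concern this model.

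The idea that the quartic term cures the instability is old. It leads to classical vortex lattices \cite{ao}, and to a real effective potential when the unstable modes are integrated approximately \cite{quartic}. Dynamical masses have also been obtained from condensates in loop approximations \cite{mass}. The closest work is Bordag's \cite{bordag}, which treats one orbital of the Landau level in the Hartree approximation, and several orbitals at tree level. None of these bounds the spectrum of the interacting, macroscopically degenerate level. Stabilization by zero point motion has been proved for anharmonic crystals \cite{akkr}, where the anharmonicity acts on separate sites. Here it couples overlapping orbitals and there is no hopping parameter to expand in, so a different argument is needed.

We consider SU(2) gauge theory and put $b=eB$. The unstable branch has $E^2=k_3^2-b$. We take the transverse plane to be a square torus with $N\ge2$ flux quanta, and discretize $x_3$ into $R\ge1$ periodic layers of thickness $l$. The field $\phi_j(x)$ of layer $j$ lies in the lowest Landau level. Its coefficients in an orthonormal basis are $\phi_\alpha$, $\alpha=1,\dots,\cN$, with $\cN=NR$. The Hamiltonian is
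\begin{equation}\label{H}
H=-\sum_\alpha\partial_\alpha\bar\partial_\alpha
+\sum_j\int d^2x\Big(\frac{|\phi_{j+1}-\phi_j|^2}{l^2}-b|\phi_j|^2+\frac\lambda2|\phi_j|^4\Big),
\qquad \lambda=\frac{e^2}{l},
\end{equation}
where $\partial_\alpha=\partial/\partial\phi_\alpha$. For $R=1$ this is the Hamiltonian of the Lagrangian $L_{unstable}$ of \cite{iwa} in the lowest Landau level. For $l=2/\sqrt b$ and large $R$ it is a lattice version of the whole unstable band.

The spectrum of $H$ is discrete, and its ground state $\psi_0$ is unique and positive. We write $E_0$ for the ground state energy and $\Delta$ for the gap above it. The color charge $Q$ generates the phase rotations of $\phi$, and $E(Q)$ is the lowest energy at charge $Q$. The question is whether $\Delta$ stays positive as $\cN\to\infty$.

Our main result is the following. Put $M=(\lambda b/4\pi)^{1/3}$. \emph{There are positive numbers $g_*,c,c'$, independent of all parameters in (\ref{H}), with the following property. Suppose that
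\begin{equation}\label{cond}
\lambda\ge g_*\sqrt b ,\qquad\text{and}\quad lM\ge1\ \text{ if }R>1 ,
\end{equation}
and let $m=cM$. Then:}

(A) \emph{The function $-\log\psi_0-m\sum_\alpha|\phi_\alpha|^2$ is convex.}

(B) \emph{In each charge sector and for every $k$, the $k$-th eigenvalue of $H-E_0$ is at least the $k$-th eigenvalue of $\cN$ free complex oscillators of frequency $m$, measured from their vacuum. In particular $\Delta\ge m$ and $E(Q)-E_0\ge m|Q|$.}

(C) \emph{$\Delta\le c'M$.}

\noindent We shall have $g_*\ge4\pi$, so the second condition in (\ref{cond}) follows from the first when $l\sqrt b\ge1$. For $l=2/\sqrt b$ the only condition is $e^2\ge2g_*$.

For convex potentials, log-concavity of the ground state is due to Brascamp and Lieb \cite{bl}. Stochastic control gives a weaker form of it for nonconvex potentials \cite{cce}, but the convexity profile required there deteriorates with the volume for (\ref{H}). We also use stochastic control, but apply it at each point of space. We show that the quantum field cannot stay near zero at any given point, whatever it does elsewhere. The quartic term then supplies more convexity than the tachyonic term removes.

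In order to prove (A), we first rescale. Set $\phi_j(x)=(b/4\pi M)^{1/2}X(s)$ with $s=(y,j)$ and $y=\sqrt b\,x$. Let $d\mu$ denote $d^2y/2\pi$ together with the sum over layers. The fields $X$ form a real Hilbert space $\cH$ of dimension $2\cN$, with $\langle X,X'\rangle={\rm Re}\int\bar XX'd\mu$. Then
\begin{equation}\label{h}
h\equiv H/M=-\tfrac12\nabla^2+V,\qquad
V(X)=\tfrac14\int|X|^4d\mu+\tfrac12\langle X,KX\rangle ,
\end{equation}
where
\[
(KX)_j=J(2X_j-X_{j+1}-X_{j-1})-\epsilon X_j,\qquad
J=(lM)^{-2},\quad \epsilon=(4\pi\sqrt b/\lambda)^{2/3}.
\]
For $R=1$ we set $J=0$. Note that $K\ge-\epsilon$. We assume $J\le1$ and $\epsilon\le1$, and write $C$ for pure numbers which may change from line to line.

The projector $P$ onto $\cH$ is the periodized Gaussian kernel of the plane. Hence
\begin{equation}\label{P}
|P(s,s')|\le\delta_{jj'}\sum_n e^{-|y-y'+n|^2/4},\qquad
\tfrac12\le\kappa(s)\equiv P(s,s)\le\tfrac32 ,
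\end{equation}
where $n$ runs over the periods of the torus, a square lattice of spacing $\sqrt{2\pi N}$. The bounds on $\kappa$ hold because, for $N\ge2$, the terms with $n\ne0$ at $y=y'$ add up to less than $0.2$.

Fix a point $s_0=(y_0,j_0)$, and define
\[
w(s)=e^{-\eta d(y,y_0)-\eta d(j,j_0)},\qquad
[f]=\Big(\int w|f|^4d\mu\Big)^{1/4},\qquad AZ=P(wZ),
\]
where $d$ is the periodic distance. The number $\eta>0$ is fixed so small that
\[
\omega\equiv\int_0^\infty r\,e^{-r^2/4}(e^{\eta r}-1)\,dr\le\tfrac12 .
\]
The operator $A$ is symmetric and positive on $\cH$, and $\int w\,d\mu\le C$. For $Z\in\cH$ we have
\begin{equation}\label{loc}
|Z(s_0)|^2\le C\langle Z,AZ\rangle,\qquad
\langle Z,AZ\rangle\le C[Z]^2,\qquad
\big\|w^{-3/4}(AZ-wZ)\big\|_{L^4}\le\tfrac12[Z].
\end{equation}
The first two bounds follow from the Schwarz inequality, using $Z=PZ$ and (\ref{P}). For the third, we write
\[
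(AZ-wZ)(s)=\int P(s,s')\big(w(s')-w(s)\big)Z(s')\,d\mu(s'),
\]
and note that within a layer
\[
|w(s')-w(s)|\le w(s)^{3/4}w(s')^{1/4}\big(e^{\eta d(y,y')}-1\big).
\]
The symmetric kernel $|P(s,s')|(e^{\eta d(y,y')}-1)$ has row integrals at most $\omega$, so its norm on $L^4$ is at most $\omega$.

These bounds show that the force remains locally restoring in spite of the projection. Let $X=Z+W$ with $Z,W\in\cH$. By H\"older's inequality and (\ref{loc}),
\[
{\rm Re}\int|X|^2\bar X\,AZ\,d\mu\ \ge\ [X]^4-[X]^3[W]-\tfrac12[X]^3[Z].
\]
Also $|\langle KX,AZ\rangle|\le\int w|KX||Z|\,d\mu\le C[X][Z]$, since $w$ changes by at most a factor $e^\eta$ between adjacent layers. Using $[Z]\le[X]+[W]$ and Young's inequality, the sum of the two terms is at least $\frac14[X]^4-C(1+[W]^4)$. Since $[Z]^4\le8[X]^4+8[W]^4$, we obtain
\begin{equation}\label{force}
\langle\nabla V(X),AZ\rangle\ \ge\ \tfrac1{32}[Z]^4-C\big(1+[W]^4\big).
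\end{equation}

Next we represent the evolution in imaginary time as a control problem. Let $F$ be a continuous function on $\cH$, bounded below and of polynomial growth, and define $\mathcal TF=-\log(e^{-h}e^{-F})$. Let $W_t$ be a standard Brownian motion in $\cH$. The variational form of the Feynman-Kac formula \cite{control} states that
\begin{equation}\label{BD}
\mathcal TF(\zeta)=\min_u\ \E\Big\{\int_0^1\big(\tfrac12\|u_t\|^2+V(X_t)\big)dt+F(X_1)\Big\},
\end{equation}
where
\[
X_t=Z_t+W_t,\qquad Z_t=\zeta+\int_0^tu_{t'}\,dt' ,
\]
and $u$ runs over the square integrable processes adapted to $W$. The minimum is attained by the feedback $u_t=\nabla\log(e^{-(1-t)h}e^{-F})(X_t)$. Indeed, this drift is smooth for $t<1$, and the process it defines has the normalized Feynman-Kac law, so it does not explode. The function $\mathcal TF$ is again continuous and bounded below, and the choice $u=0$ shows that it has polynomial growth.

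The first step is a bound on the optimal control at a single point:
\begin{equation}\label{drift}
\E\int_{1/4}^{3/4}|u_t(s_0)|^2dt\le C_1 ,
\end{equation}
with a number $C_1\ge1$ independent of $s_0$, $\zeta$, $F$ and the volume. We obtain it by a weighted variation, a device used for the $\phi^4$ theory in \cite{weights}.

Put $\chi(t)=t(1-t)$ and replace $Z_t$ by $Z_t-\delta\,\chi^4AZ_t$. The new control is adapted and square integrable, and the end points do not move. The cost in (\ref{BD}) is a polynomial in $\delta$. Its coefficients are finite, because a finite cost implies $\E\int(\|u\|^2+\|X\|^4)dt<\infty$. The derivative at $\delta=0$ must vanish:
\begin{equation}\label{EL}
\E\int_0^1\Big\{\chi^4\langle u,Au\rangle+4\chi^3\dot\chi\langle u,AZ\rangle
+\chi^4\langle\nabla V(X),AZ\rangle\Big\}dt=0 .
\end{equation}
By $|\dot\chi|\le1$ and (\ref{loc}), the middle term has modulus at most
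\[
\tfrac12\chi^4\langle u,Au\rangle+8\chi^2\langle Z,AZ\rangle
\le\tfrac12\chi^4\langle u,Au\rangle+\tfrac1{32}\chi^4[Z]^4+C .
\]
We insert this and (\ref{force}) into (\ref{EL}), and the terms in $[Z]^4$ cancel. The real and imaginary parts of $W_t(s)$ are independent Brownian motions of variance $\kappa(s)t$, so $\E[W_t]^4\le C$. It follows that $\E\int_0^1\chi^4\langle u,Au\rangle dt\le C$. The first bound in (\ref{loc}) now gives (\ref{drift}).

The second step shows that such a control cannot hold the field near zero. Put $\tau=1/(256C_1)$ and $a=\tau/64$. For the optimal process, define
\[
\Theta(s)=\int_0^1\mathbf 1\{|X_t(s)|^2\ge a\}\,dt .
\]
We claim that
\begin{equation}\label{theta}
\E\,\Theta(s)\ge\tfrac1{16}\qquad\text{for every }s,\ \zeta,\ F .
\end{equation}
Choose $t$ uniformly in $[\frac14,\frac12]$, independently of $W$, and consider the increments at the point $s$ between $t$ and $t+\tau$. By (\ref{drift}) with $s_0=s$, the increment of $Z$ has mean square at most $4\tau^2C_1=\tau/64$. Its modulus therefore exceeds $\sqrt\tau/4$ with probability at most $1/4$. The modulus of the increment of $W$ exceeds $\sqrt\tau/2$ with probability $e^{-1/(8\kappa)}\ge e^{-1/4}>3/4$.

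Thus, with probability at least $1/2$, the increment of $X$ has modulus at least $\sqrt\tau/4$. In that event one of $|X_t(s)|^2$ and $|X_{t+\tau}(s)|^2$ is at least $a$. The probabilities of these two alternatives are each at most $4\,\E\,\Theta(s)$. Hence $8\,\E\,\Theta(s)\ge1/2$, which is (\ref{theta}).

The third step turns (\ref{theta}) into convexity. We fix
\[
g_*=4\pi(512/a)^{3/2},\qquad c=a/256 ,
\]
so that (\ref{cond}) gives $\epsilon\le a/512$. Suppose that $F$ is convex. Let $X^\pm$ be the optimal processes starting from $\zeta\pm\xi$, driven by the same $W$. Put
\[
Y=\tfrac12(X^++X^-),\qquad \xi_t=\tfrac12(X_t^+-X_t^-),\qquad \dot\xi_t=\tfrac12(u^+_t-u^-_t).
\]
The process $Y$ is admissible in (\ref{BD}) for the starting point $\zeta$, with control $\frac12(u^++u^-)$. At each point of space,
\[
|Y+\xi_t|^4+|Y-\xi_t|^4-2|Y|^4\ \ge\ 4|Y|^2|\xi_t|^2+2|\xi_t|^4\ \ge\ |X^+_t|^2|\xi_t|^2 .
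\]
Using also $K\ge-\epsilon$ and the convexity of $F$, we find
\begin{multline}\label{second}
\mathcal TF(\zeta+\xi)+\mathcal TF(\zeta-\xi)-2\mathcal TF(\zeta)\\
\ge\int d\mu(s)\ \E\int_0^1\Big\{|\dot\xi_t(s)|^2+\big(\tfrac14|X_t^+(s)|^2-\epsilon\big)|\xi_t(s)|^2\Big\}dt .
\end{multline}
The right side can be estimated separately for each $s$. With $I=\int_0^1|\dot\xi_t(s)|^2dt$ we have $|\xi_t(s)-\xi(s)|^2\le I$, and hence
\[
\tfrac12|\xi(s)|^2-I\le|\xi_t(s)|^2\le2|\xi(s)|^2+2I .
\]
Taking $\Theta$ for the process $X^+$, the time integral in (\ref{second}) is therefore at least
\[
\big(1-\tfrac a4-2\epsilon\big)I+\big(\tfrac a8\Theta(s)-2\epsilon\big)|\xi(s)|^2 .
\]
The first term is nonnegative. By (\ref{theta}), the mean of the second is at least $(a/128-2\epsilon)|\xi(s)|^2\ge c|\xi(s)|^2$. So the left side of (\ref{second}) is at least $c\|\xi\|^2$. We have proved that $\mathcal TF-\frac c2\|\cdot\|^2$ is convex whenever $F$ is convex.

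We now iterate, starting from $F=\frac12\|X\|^2$. The functions $e^{-k(h-E_0/M)}e^{-F}$ converge in $L^2$ to a positive multiple of $\psi_0$ as $k\to\infty$. They also converge pointwise, since $e^{-h}$ maps $L^2$ boundedly into the bounded continuous functions. Convexity passes to pointwise limits, and $\frac c2\|X\|^2=m\sum_\alpha|\phi_\alpha|^2$. This proves (A).

To obtain (B) we follow the spectral comparison of Milman \cite{milman}. Let $d\nu=\psi_0^2\,dX$, and let $\gamma$ be the normalized Gaussian measure proportional to $e^{-c\|X\|^2}dX$. Caffarelli's theorem \cite{caf} states that if $d\nu/d\gamma$ is log-concave, the optimal transport map $\mathcal G$ from $\gamma$ to $\nu$ is 1-Lipschitz. The hypothesis is exactly (A). The map is unique and both measures are invariant under phase rotations, so $\mathcal G$ commutes with these rotations. Thus $f\mapsto f\circ\mathcal G$ is an isometry from $L^2(\nu)$ into $L^2(\gamma)$ which preserves charge, and
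\[
\langle f\psi_0,(h-E_0/M)f\psi_0\rangle=\tfrac12\int|\nabla f|^2d\nu
\ \ge\ \tfrac12\int|\nabla(f\circ\mathcal G)|^2d\gamma .
\]
The right side is the excitation energy of free oscillators of frequency $c$. The min-max principle in each charge sector gives (B).

For (C) we use the double commutator sum rule. If $H\psi=E\psi$ and $f$ is a polynomial in $\phi$ and $\bar\phi$, then
\begin{equation}\label{sum}
\langle f\psi,(H-E)f\psi\rangle+\langle\bar f\psi,(H-E)\bar f\psi\rangle
=\sum_\alpha\big\langle|\partial_\alpha f|^2+|\bar\partial_\alpha f|^2\big\rangle_\psi .
\end{equation}
Take $f=\phi_\alpha$ in a lowest state of charge $Q$, and sum over $\alpha$. This gives
\begin{equation}\label{charge}
E(Q+1)+E(Q-1)-2E(Q)\le\frac1{\bar n},\qquad
\bar n\equiv\frac1\cN\sum_\alpha\langle|\phi_\alpha|^2\rangle .
\end{equation}
In particular $2\Delta\le1/\bar n$ for $\psi_0$. The trial function $e^{-\|X\|^2/2}$ shows that $E_0/M\le C\cN$, while $V\ge-\cN/4$. Hence $\langle-\nabla^2\rangle\le C\cN$ in $\psi_0$. The uncertainty relation $\langle-\nabla^2\rangle\langle\|X\|^2\rangle\ge\cN^2$ then gives $\bar n\ge1/(CM)$, and (C) follows.

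Let us describe the state which we have found. Being unique, it is invariant under phase rotations, under the magnetic translations of the torus, and under shifts of the layers. From (\ref{sum}) and $\Delta\ge m$, every normalized mode has $\langle|\phi_\alpha|^2\rangle\le1/2m$, so there is no condensate. For any real function $q$ with $|q|\le1$, the same sum rule gives
\[
{\rm Var}\Big(\sum_j\int q\,|\phi_j|^2d^2x\Big)\le\frac{\cN\bar n}{m}\le\frac{\cN}{2m^2}.
\]
A vortex lattice would produce Bragg peaks of order $\cN^2$, and is therefore excluded as well.

This changes the role of the quarks. If they impose a color chemical potential $\mu_c$ with $|\mu_c|<m$, then by (B) $\psi_0$ remains the ground state of $H-\mu_cQ$, with a gap of at least $m-|\mu_c|$. The quantum Hall state of \cite{iwa} has $Q=\cN/2$, and every state with this charge lies at least $m\cN/2$ above $E_0$. The lower bound of about $180$ MeV on the quark chemical potential in \cite{iwa} came from the need to supply that charge. In the regime (\ref{cond}) there is no such need.

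We now turn to weak coupling, with $R=1$, where the Chern-Simons solution can be tested against exact bounds. Since $-b|\phi|^2+\frac\lambda2|\phi|^4\ge-b^2/2\lambda$, no state of $H$ has an energy per unit area below $-b^2/2\lambda$. The solution of \cite{iwa} satisfies $2a_0v^2=b/4\pi$ and $a_0^2+2b=\lambda v^2$, and its energy density is \cite{imno}
\[
\mathcal E_{CS}=a_0^2v^2-2bv^2+\tfrac\lambda2v^4
=\min_{z>0}\Big(\frac{b^2}{64\pi^2z}-2bz+\frac\lambda2z^2\Big)
\le-\frac{2b^2}\lambda+\frac{\lambda b}{128\pi^2},
\]
where we have put $z=2b/\lambda$ in the last step. This is below the exact bound for all $\lambda<8\sqrt3\,\pi\sqrt b\simeq43\sqrt b$. As $\lambda\to0$, it overstates the binding energy by a factor of at least four.

The gap can be tested too. Let $\lambda\le\sqrt b$ and $|Q|\le N$. We take a product trial state in which $|Q|$ modes have the wave function $\phi_\alpha e^{-|\phi_\alpha|^2/\sigma}$ or its conjugate, and the others have $e^{-|\phi_\alpha|^2/2\sigma}$. Each mode has a uniformly distributed phase, $\langle|\phi_\alpha|^2\rangle=\sigma$, $\langle|\phi_\alpha|^4\rangle\le2\sigma^2$, and kinetic energy at most $1/\sigma$. Hence $\langle|\phi(x)|^4\rangle\le2\sigma^2(b\kappa/2\pi)^2$. With $\kappa\le3/2$ and $\sigma=2\pi/3\lambda$,
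\[
\frac{E(Q)}N\le\frac1\sigma-b\sigma+\frac{3\lambda b}{4\pi}\sigma^2
=\frac{3\lambda}{2\pi}-\frac{\pi b}{3\lambda}\le-\frac b{2\lambda}.
\]
Since $H\ge-b\sum_\alpha|\phi_\alpha|^2$, every lowest state of charge $Q$ has $\bar n\ge1/2\lambda$. By (\ref{charge}), the charge gap satisfies
\begin{equation}\label{weak1}
E(Q+1)+E(Q-1)-2E(Q)\le2\lambda .
\end{equation}

For excitations at fixed charge, let the lowest level of the sector have degeneracy $D$, with $N\ge2D^3$. A Laughlin state at half filling has $D=2$. Let $\psi_k$ be an orthonormal basis of this level, and average all expectation values over it. The magnetic translations preserve the level and act irreducibly on the $N$ orbitals, so $\langle\bar\phi_\alpha\phi_\beta\rangle=\bar n\,\delta_{\alpha\beta}$. By the Schwarz inequality, each $N\times N$ matrix $\langle\psi_k,\bar\phi_\alpha\phi_\beta\psi_{k'}\rangle$ has operator norm at most $D\bar n$.

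Consider the vectors $\bar\phi_\alpha\phi_\beta\psi_k$, summed over $\alpha,\beta$ and averaged over $k$. Their total squared norm is $\langle(\sum_\alpha|\phi_\alpha|^2)^2\rangle\ge N^2\bar n^2$. At most $ND^3\bar n^2\le N^2\bar n^2/2$ of it lies in the lowest level. By (\ref{sum}), their total excitation energy is $N^2\bar n$. The gap above the level is therefore
\begin{equation}\label{weak2}
\Delta_Q\le2/\bar n\le4\lambda .
\end{equation}
The Chern-Simons theory predicts instead the gap $\sqrt{4a_0^2+2\lambda v^2}\ge2\sqrt b$ \cite{imno}. The bounds (\ref{weak1}) and (\ref{weak2}) do not exclude a Hall state with a much smaller gap. They do show that a coupling threshold is necessary in our main result, since $\lambda\ll M$ when $\lambda\ll\sqrt b$.

Our main result also has a consequence for hot matter, where the gauge coupling may be small and $x_3$ need not be discretized. The static unstable modes at temperature $T$ have the weight
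\[
\exp\Big\{-\frac1T\int d^3x\Big(|\partial_3\Phi|^2-b|\Phi|^2+\frac{e^2}2|\Phi|^4\Big)\Big\}.
\]
With $\Phi=\sqrt T\phi$, this is the path integral of (\ref{H}) for $R=1$ and $\lambda=e^2T$, in which $x_3$ is the imaginary time. Thus, for $e^2T\ge g_*\sqrt{eB}$ and infinite length along the field,
\[
\big|\langle\Phi_\alpha(x_3)\bar\Phi_\alpha(0)\rangle\big|\le\frac T{2m}\,e^{-m|x_3|},
\qquad m=c\Big(\frac{e^2T\,eB}{4\pi}\Big)^{1/3},
\]
uniformly in the transverse area. The exponent $1/3$ is the familiar scaling of superconducting fluctuations in the lowest Landau level \cite{thouless}. What we add is a proof of screening at negative mass squared.

We should be clear about what has not been shown. The constants can be computed from the proof, but the resulting $g_*$ is very large, and we make no claim for couplings between the two regimes. In the regime (\ref{cond}) the scale $M$ exceeds $\sqrt{eB}$, so the stable gluons omitted from (\ref{H}) need not be negligible in the full gauge theory. We also do not decide whether a nonzero $B$ is energetically favored.

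Finally, the result extends to SU(3) with the field along $\lambda_8$, and more generally to SU($p+1$) with the field along ${\rm diag}(1,\dots,1,-p)$. The unstable field then has $p$ complex components, with the interaction $\frac\lambda2(\phi^\dagger\phi)^2$; for SU(3) see \cite{su3}. The pointwise inequalities leading to (\ref{force}) and (\ref{second}) hold for vectors, and (\ref{theta}) follows by looking at one component. Hence (A), (B) and (C) hold with $p\cN$ oscillators and constants depending on $p$. For a general direction in SU(3) the quartic term is not convex, and that case remains open.

\end{document}
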